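\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\asym}{\mathcal{A}}
\newcommand{\gap}{\mathcal{D}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\title{Small Robin parameters and the optimal shape of an insulated body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a problem of Bucur, Buttazzo and Nitsch: to choose the shape of a body of given volume, and to distribute an amount $m$ of insulating material over its boundary, so that the body cools as slowly as possible. We prove that the disk is the unique optimal shape among all bounded Lipschitz sets in the plane whenever $m$ is at least three times the area, and we give a corresponding stability estimate. In three dimensions the ball is the unique optimal convex body for all large $m$, whereas in higher dimensions no optimal convex body exists. We also show that, in every dimension, the ball is a strict local minimiser for all $m$ above the symmetry breaking threshold $m_0$, but not at $m_0$, and that slightly above $m_0$ it is not a global minimiser.
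\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our subject is the best way to shape and insulate a body so that it retains heat. Suppose that a conductor $\Omega \subset \R^d$, $d \geq 2$, is coated with a thin insulating layer whose rescaled thickness is a function $h>0$ on $\partial\Omega$. In the usual thin layer limit \cite{AcBu86,BrCaFr80}, the temperature satisfies the Robin condition $h\frac{\partial u}{\partial\nu}+u=0$, and its rate of decay is the first eigenvalue
\begin{displaymath}
    \lambda_1^{1/h}(\Omega) = \inf_{0 \neq u \in H^1(\Omega)}
    \frac{\int_\Omega |\nabla u|^2 + \int_{\partial\Omega} h^{-1}u^2}{\int_\Omega u^2}.
\end{displaymath}
If the total amount $m = \int_{\partial\Omega} h$ of insulation is prescribed, then by the Cauchy--Schwarz inequality the best rate available is
\begin{equation}
\label{eq:Lambda}
    \Lambda_m (\Omega) := \inf_{h} \lambda_1^{1/h}(\Omega) = \inf_{0 \neq u \in H^1(\Omega)}
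    \frac{\int_\Omega |\nabla u|^2 + \frac{1}{m}\left(\int_{\partial\Omega} |u|\right)^2}{\int_\Omega u^2},
\end{equation}
see \cite{BuBuNi17a,CoKaUh99}. Bucur, Buttazzo and Nitsch \cite{BuBuNi17a,BuBuNi17b} raised the problem of minimising $\Lambda_m(\Omega)$ among all $\Omega$ of given volume, and in particular of deciding whether the ball is optimal.

For a fixed constant Robin parameter the ball is always optimal, by the theorem of Bossel and Daners \cite{Bo86,Da06}. It is also optimal in the stationary version of the insulation problem, with a uniform heat source, as was proved by Della Pietra, Nitsch, Scala and Trombetti \cite{DPNiScTr21}. The functional \eqref{eq:Lambda} behaves quite differently. It was discovered in \cite{BuBuNi17a} that there is a threshold $m_0$ below which the best insulation of a ball is not uniform; for $m<m_0$ the disk is not even a stationary shape. Moreover, if $d \geq 3$, then the infimum over all shapes is zero, so that one needs a constraint such as convexity. Numerical studies of optimal convex shapes can be found in \cite{BaBu19,KeBaWa22}. The closest positive result we know of is due to Huang, Li and Li \cite{HuLiLi22}, who computed $m_0$ and showed that for $m>m_0$ the disk is stable in the sense of the second variation. To our knowledge, its global optimality has not been established for any value of $m$.

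We approach the question through the behaviour of the Robin eigenvalue for a small constant parameter $\alpha>0$: for connected $\Omega$,
\begin{equation}
\label{eq:expansion}
    \lambda_1^\alpha (\Omega) = \alpha\frac{|\partial\Omega|}{|\Omega|} + o(\alpha)
    \qquad \text{as } \alpha \to 0.
\end{equation}
Kennedy and Ribeiro \cite{KeRi23} used this expansion to show that Robin spectral minimal partitions of a metric graph converge to Cheeger cuts. Their idea is that the spectral optimisation problem reduces to an isoperimetric one, provided that the optimisers can be prevented from vanishing and the remainder can be controlled uniformly. In our setting, uniform insulation corresponds to $\alpha = |\partial\Omega|/m$, and so for large $m$ one is led to compare $m\Lambda_m(\Omega)$ with the ratio
\begin{equation}
\label{eq:ratio}
    \frac{|\partial\Omega|^2}{|\Omega|},
\end{equation}
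which at given volume is smallest for the ball.

There are two obstacles. First, we want to identify the optimal shape for finite $m$, and not just in the limit. Second, vanishing really does occur, since all the insulation may be spent on a tiny part of $\Omega$. In the plane, where \eqref{eq:ratio} is scale invariant, such a configuration is as good as the disk to leading order. We deal with both obstacles by replacing \eqref{eq:expansion} with a lower bound which holds for every value of the parameter, is exact on the ball, and involves the isoperimetric deficits of the level sets of the minimiser $u$.

This allows us to settle the question for large $m$ in every dimension. If $d=2$, the disk is the unique minimiser as soon as $m \geq 3|\Omega|$, with no assumption of convexity or connectedness. If $d=3$, the ball is the unique convex minimiser for large $m$. If $d \geq 4$, the infimum is zero even among convex sets. The same bound shows that the ball is a strict local minimiser, in any dimension, for every $m>m_0$. One might then expect $m_0$ to be the threshold for global optimality as well, but this turns out to be false: for $m$ slightly larger than $m_0$, certain ellipsoids are better than the ball.

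In Section~\ref{sec:insulation} we fix our notation, give two examples of vanishing, and state the main results, Theorems~\ref{thm:plane}, \ref{thm:convex} and~\ref{thm:local}. Section~\ref{sec:ball} gathers the facts about the ball which we will need. The lower bound is Proposition~\ref{prop:comparison}, proved in Section~\ref{sec:level-sets}. We apply it to planar sets in Section~\ref{sec:plane}, to convex bodies in Section~\ref{sec:convex}, and to perturbations of the ball in Section~\ref{sec:local}.

\section{Optimally insulated shapes}
\label{sec:insulation}

\subsection{Ground states and scaling}

We call a set $\Omega \subset \R^d$ \emph{admissible} if it is nonempty, bounded and open, with Lipschitz boundary; it need not be connected. Integrals over $\partial\Omega$ are taken with respect to surface measure, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\begin{definition}
Let $\Omega$ be admissible and let $m>0$.
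\begin{enumerate}
\item[{\bf (a)}] For $u \in H^1(\Omega)$ we set
\begin{displaymath}
    Q_m[u] := \int_\Omega |\nabla u|^2 + \frac1m \Big(\int_{\partial\Omega}|u|\Big)^2 .
\end{displaymath}
A \emph{ground state} of $\Omega$ is a nonzero function $u \geq 0$ in $H^1(\Omega)$ such that $Q_m[u]=\Lambda_m(\Omega)\|u\|_2^2$.
\item[{\bf (b)}] We denote by $\Omega^*$ a ball of the same volume as $\Omega$. The \emph{Fraenkel asymmetry} of $\Omega$ (or of any set of finite positive measure) is
\begin{displaymath}
    \asym (\Omega) := \min_{x \in \R^d} \frac{|\Omega \triangle (x+\Omega^*)|}{|\Omega|}.
\end{displaymath}
\item[{\bf (c)}] If $\mu$ is the first positive Neumann eigenvalue of the \emph{unit} ball of $\R^d$, then the \emph{symmetry breaking threshold} for the volume $V>0$ is
\begin{displaymath}
    m_0 := \frac{d(d-1)}{\mu}\,V.
\end{displaymath}
\end{enumerate}
\end{definition}

In the plane, $m_0 \approx 0.59\,V$. Ground states exist, since $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$, the trace operator is compact, and $Q_m[|u|]=Q_m[u]$. A change of variables gives
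\begin{equation}
\label{eq:scaling}
    \Lambda_{t^d m}(t\Omega) = t^{-2}\Lambda_m(\Omega), \qquad t>0,
\end{equation}
so that the shape optimisation problem depends only on $m/V$.

\subsection{Two examples of vanishing}
\label{sec:examples}

The first example is well known in this context (cf.\ \cite{BaBu19,BuBuNi17b}). Suppose that one component of $\Omega$ is a ball $B_\varepsilon$ of radius $\varepsilon$. Testing with its characteristic function gives
\begin{equation}
\label{eq:small-ball}
    \Lambda_m(\Omega) \leq \frac{|\partial B_\varepsilon|^2}{m|B_\varepsilon|} = \frac{d^2|B_1|}{m}\,\varepsilon^{d-2}.
\end{equation}
Thus for $d \geq 3$ the infimum of $\Lambda_m$ over admissible sets of given volume is zero. For $d=2$ the bound is $4\pi/m$, however small $\varepsilon$ is.

For the second example, let $\Omega$ be the product of an interval $(0,\ell)$ and a $(d-1)$-dimensional ball of radius $\varepsilon$, with $\ell\varepsilon^{d-1}$ fixed. Take $u(x)=\eta(x_1/R)$, where $0 \neq \eta \in C_c^\infty(0,1)$ and $R<\ell$. Then
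\begin{displaymath}
    \Lambda_m (\Omega) \leq C(d,\eta)\left(R^{-2} + m^{-1}R\,\varepsilon^{d-3}\right).
\end{displaymath}
Letting first $\varepsilon \to 0$ and then $R \to \infty$, we see that for $d \geq 4$ the infimum over \emph{convex} sets of given volume is also zero, for every $m$.

\subsection{Optimality of the ball}

The examples leave open the case of planar sets and that of convex bodies in $\R^3$. These are the subject of our first two theorems.

\begin{theorem}[Optimality of the disk]
\label{thm:plane}
There is an absolute constant $\kappa>0$ such that, for every admissible $\Omega \subset \R^2$ and every $m \geq 3|\Omega|$,
\begin{equation}
\label{eq:plane}
    \Lambda_m(\Omega) \geq \Lambda_m (\Omega^*) + \kappa\,\frac{|\Omega|}{m^2}\,\asym(\Omega)^2 .
\end{equation}
In particular, $\Lambda_m(\Omega) > \Lambda_m(\Omega^*)$ unless $\Omega$ is a disk. The value $\Lambda_m(\Omega^*)$ is attained by uniform insulation.
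\end{theorem}

\begin{theorem}[Convex bodies in three dimensions]
\label{thm:convex}
There is an absolute constant $M>0$ such that, if $\Omega \subset \R^3$ is convex and admissible and $m \geq M|\Omega|$, then $\Lambda_m(\Omega) > \Lambda_m(\Omega^*)$ unless $\Omega$ is a ball.
\end{theorem}

The third theorem describes what happens as $m$ decreases to $m_0$.

\begin{theorem}[Local minimality and the symmetry breaking threshold]
\label{thm:local}
Let $B \subset \R^d$, $d \geq 2$, be a ball of volume $V$.
\begin{enumerate}
\item For each $m>m_0$ there exists $\eta>0$ with the following property. If $T:\R^d\to\R^d$ satisfies $\Lip(T-{\rm id})<\eta$, and $\Omega=T(B)$ is admissible and of volume $V$, then $\Lambda_m(\Omega)>\Lambda_m(B)$ unless $\Omega$ is a ball.
\item There are ellipsoids $\mathcal{E}$ of volume $V$, arbitrarily close to $B$, such that $\Lambda_{m_0}(\mathcal{E})<\Lambda_{m_0}(B)$. Each of them satisfies $\Lambda_m(\mathcal{E})<\Lambda_m(B)$ for all $m$ in a neighbourhood of $m_0$.
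\end{enumerate}
\end{theorem}

\begin{remark}
The factor $m^{-2}$ in \eqref{eq:plane} is of the right order. Indeed, for $|\Omega|=\pi$ we have $\Lambda_m(\Omega^*)=4\pi/m+\mathcal{O}(m^{-2})$ by \eqref{eq:lambda-bounds} below, while by \eqref{eq:small-ball} any set having a disk as a component satisfies $\Lambda_m(\Omega)\leq 4\pi/m$.
\end{remark}

\begin{remark}
We do not claim that the constant $3$ in Theorem~\ref{thm:plane} is the smallest for which the disk is optimal. By Theorem~\ref{thm:local}(2), the smallest such constant is strictly larger than $2/\mu \approx 0.59$. Its value remains open, as does the existence of an optimal planar set when the disk is not optimal.
\end{remark}

\section{Properties of the Robin Laplacian on the ball}
\label{sec:ball}

By \eqref{eq:scaling}, we may assume from now on that all competitors have the volume of the unit ball $B$. Given $m>0$, we will always write
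\begin{displaymath}
    \sigma := |\partial B|, \qquad \alpha := \frac{\sigma}{m}, \qquad \lambda := \lambda_1^\alpha(B).
\end{displaymath}
Let $Z(x):=x^{1-d/2}J_{d/2-1}(x)$, and let $j_1<j_2<\ldots$ be its positive zeros. Then $0<\lambda<j_1^2$, and the positive eigenfunction $U$ associated with $\lambda$ is a multiple of $Z(\sqrt{\lambda}\,|x|)$. We identify radial functions with functions of $s=|x|$.

\subsection{The logarithmic derivative of the eigenfunction}

The function $\psi:=-U'/U$ satisfies
\begin{equation}
\label{eq:riccati}
    (s^{d-1}\psi)' = (\lambda+\psi^2)s^{d-1}, \qquad \psi(0)=0, \qquad \psi(1)=\alpha.
\end{equation}
For $0<s\leq 1$ we also set
\begin{equation}
\label{eq:Lb}
    L(s) := 1+\frac{\lambda}{\psi(s)^2}-\frac{2(d-1)}{s\psi(s)}, \qquad
    b(s) := \frac{2(d-1)}{\lambda s}-\frac{1}{\psi(s)}.
\end{equation}
It follows from \eqref{eq:riccati} that
\begin{equation}
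\label{eq:L-derivative}
    \big(s^{d-1}/\psi\big)' = -L\,s^{d-1}.
\end{equation}

\begin{lemma}
\label{lem:psi}
The function $\psi$ is strictly increasing on $[0,1]$, where it satisfies $\lambda s/d \leq \psi(s)\leq \alpha s$. Moreover,
\begin{equation}
\label{eq:lambda-bounds}
    d\alpha\big(1-\lambda/j_1^2\big) \leq \lambda \leq d\alpha.
\end{equation}
If $d=2$ and $\alpha \leq \frac23$, then in addition
\begin{equation}
\label{eq:planar-bounds}
    \alpha \leq \lambda \leq \tfrac{23}{20}, \qquad b(s)<1, \qquad L(s)\geq\tfrac12 \qquad (0<s\leq 1).
\end{equation}
\end{lemma}

\begin{proof}
We use the classical formulae \cite[Chapter~XV]{Wa44}
\begin{equation}
\label{eq:series}
    \psi(s)=\sum_{n\geq1}\frac{2\lambda s}{j_n^2-\lambda s^2}, \qquad \sum_{n \geq 1} j_n^{-2}=\frac{1}{2d}.
\end{equation}
They show that $\psi(s)/s$ is positive and increasing, and that
\begin{equation}
\label{eq:psi-bounds}
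    \frac{\lambda s}{d} \leq \psi(s) \leq \frac{\lambda s}{d}\Big(1-\frac{\lambda s^2}{j_1^2}\Big)^{-1}.
\end{equation}
Since $\psi(1)=\alpha$, this proves the assertions for general $d$.

Now let $d=2$ and $\alpha\leq\frac23$. Here $j_1^2>5$, $\sum j_n^{-4}=\frac1{32}$ and $\sum j_n^{-6}=\frac1{192}$. Expanding \eqref{eq:series} at $s=1$ gives
\begin{displaymath}
    \alpha \geq \frac\lambda2+\frac{\lambda^2}{16}+\frac{\lambda^3}{96}.
\end{displaymath}
The right-hand side exceeds $0.67$ at $\lambda=\frac{23}{20}$, so $\lambda\leq\frac{23}{20}$, and then $\lambda \geq \alpha$ by \eqref{eq:lambda-bounds}. The upper bound in \eqref{eq:psi-bounds} gives $b(s)\leq 2s/j_1^2<1$. Finally, using $(sU')'=-\lambda sU$, one checks by differentiation that
\begin{displaymath}
    s^2U'(s)^2L(s) = s^2U'(s)^2+\lambda s^2U(s)^2+2sU(s)U'(s) = \int_0^s 2\rho\, U'(\rho)^2\dd\rho.
\end{displaymath}
As $U$ is decreasing, so is $-U'(\rho)/\rho=\lambda\int_0^1 U(\rho y)\,y\dd y$. Hence $|U'(\rho)|\geq \frac{\rho}{s}|U'(s)|$ for $\rho \leq s$, and the last integral in the display is at least $\frac12 s^2U'(s)^2$.
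\end{proof}

\subsection{Ground states of the ball}

The next lemma is essentially contained in \cite{BuBuNi17a,HuLiLi22}. Its proof is short, and we give it here.

\begin{lemma}
\label{lem:ball}
If $m \geq m_0$, then $\Lambda_m(B)=\lambda$. Furthermore:
\begin{enumerate}
\item if $m>m_0$, then $U''<0$ on $[0,1]$ and every ground state of $B$ is a multiple of $U$;
\item if $m=m_0$, then $U+\varepsilon\partial_1U$ is a ground state of $B$ for all sufficiently small $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\sqrt\mu$ is the first positive zero of $Z''$, and that the partial derivatives of $Z(\sqrt\mu\,|x|)$ are Neumann eigenfunctions of $B$ for $\mu$. Thus $Z''<0$ on $[0,\sqrt\mu)$ and $Z'<0$ on $(0,\sqrt\mu]$. The equation $Z''+(d-1)Z'/x+Z=0$, taken at $x=\sqrt\mu$, now shows that $Z(\sqrt\mu\,|x|)$ is positive on $\overline B$ and satisfies the Robin condition with parameter $\mu/(d-1)=\sigma/m_0$. Therefore $\lambda=\mu$ if $m=m_0$. If $m>m_0$, then $\lambda<\mu$, and so $U''<0$ on $[0,1]$.

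Given $u \in H^1(B)$, write $u=u_0+u_1$, where $u_0$ is radial and $u_1$ has mean zero on each sphere centred at the origin. This decomposition is orthogonal both in $L^2(B)$ and for the Dirichlet integral, and
$\frac1m(\int_{\partial B}|u|)^2 \geq \frac1m(\int_{\partial B}u)^2=\alpha\int_{\partial B}u_0^2$. Hence
\begin{displaymath}
    Q_m[u]\geq \lambda\|u_0\|_2^2+\mu\|u_1\|_2^2,
\end{displaymath}
and equality forces $u_0$ to be a multiple of $U$. Equality does hold for $u=U$; when $m=m_0$, it also holds for $u=U+\varepsilon\partial_1U$ as long as this function is positive. All the assertions follow.
\end{proof}

\section{Level sets and their isoperimetric deficits}
\label{sec:level-sets}

In this section we derive our substitute for \eqref{eq:expansion}. We regard the boundary term as the cost of a jump of $u$ to zero, as in \cite{BuGi10}. On the high level sets of $u$ we transplant the function $\psi$, as in the method of Bossel and Daners \cite{Bo86,Da06}. On its own, that method produces a boundary term quadratic in $u$, which $Q_m$ does not control. The additional ingredients here are a normalisation of $u$ which makes this term linear, and a free choice of weight on the low level sets.

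\subsection{Rearrangement and normalisation}

Let $\Omega$ be admissible with $|\Omega|=|B|$, and let $0\neq u\in H^1(\Omega)$ be nonnegative. For $t \geq 0$ and $0<s\leq1$, define
\begin{displaymath}
    E_t:=\{x\in\Omega: u(x)>t\}, \qquad r(t):=\Big(\frac{|E_t|}{|B|}\Big)^{1/d}, \qquad
    w(s):=\sup\{t \geq 0: r(t)\geq s\},
\end{displaymath}
with $\sup\emptyset=0$. Both $r$ and $w$ are nonincreasing, $r$ is right-continuous and $w$ is left-continuous. The set $\{s: w(s)>t\}$ is an interval with endpoints $0$ and $r(t)$, so that the function $w(|x|)$ on $B$ is equimeasurable with $u$. We also have
\begin{equation}
\label{eq:inverse}
    r(w(s))\leq s, \qquad\text{and}\qquad w(r(t))\geq t \quad\text{if } r(t)>0.
\end{equation}
Denoting by $\Per$ the perimeter in $\R^d$, we write
\begin{displaymath}
    \delta(t):=\Per(E_t)-\sigma r(t)^{d-1}
\end{displaymath}
for the \emph{isoperimetric deficit} of $E_t$, which is nonnegative.

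Suppose that $sw(s)\to0$ as $s\to0$. This is clear if $u$ is bounded. It always holds if $d=2$, since then $\pi s^2w(s)^2\leq\int_{|x|<s}w(|x|)^2\dd x$. Under this assumption the upper semicontinuous function $\psi w$ attains a positive maximum on $(0,1]$. We say that $u$ is \emph{normalised} if it has been multiplied by a constant so that this maximum is $1$. In that case we fix $r_0\in(0,1]$ with
\begin{equation}
\label{eq:normalised}
    \psi(r_0)w(r_0)=\max_{0<s\leq1}\psi(s)w(s)=1.
\end{equation}

\subsection{The lower bound}

\begin{definition}
A \emph{profile} is a bounded Borel function $\theta:[0,\infty)\to[0,\infty)$ such that $\Theta(t):=2\int_0^t\theta$ satisfies $\Theta(t)\leq 2t$ for all $t\geq0$, while $\Theta(t)=2t$ and $\theta(t)=1$ for all $t\geq1/\alpha$. Given a profile, we set
\begin{displaymath}
    G(s,t):=\frac{d-1}{s}\,\Theta(t)-\theta(t)^2-\lambda t^2+L(s).
\end{displaymath}
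\end{definition}

At any $t$ for which $\Theta(t)=2t$ and $\theta(t)=1$, the definitions \eqref{eq:Lb} give the factorisation
\begin{equation}
\label{eq:factor}
    G(s,t)=\lambda\Big(\frac1{\psi(s)}-t\Big)\big(t-b(s)\big).
\end{equation}

\begin{proposition}
\label{prop:comparison}
If $u$ is normalised, then for every profile $\theta$,
\begin{equation}
\label{eq:comparison}
    Q_m[u]-\lambda\|u\|_2^2 \geq \sigma\int_{r_0}^1G(s,w(s))\,s^{d-1}\dd s+2\int_0^{1/\alpha}\theta(t)\delta(t)\dd t.
\end{equation}
\end{proposition}

\begin{proof}
Put $t_0:=w(r_0)=1/\psi(r_0)\geq1/\alpha$. Then $w(s)\geq t_0$ for $s\leq r_0$, whereas $w(s)\leq 1/\psi(s)<t_0$ for $s>r_0$. Define
\begin{displaymath}
    \varphi(t):=\begin{cases}\theta(t) & \text{if } 0\leq t<t_0,\\ t\,\psi(r(t)) & \text{if } t\geq t_0,\end{cases}
    \qquad\quad \Phi(t):=2\int_0^t\varphi.
\end{displaymath}
By \eqref{eq:inverse} and \eqref{eq:normalised}, we have $\varphi\leq1$ on $[t_0,\infty)$. Hence $\Phi(t)\leq2t$ for all $t\geq0$.

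The coarea formula \cite[Theorem~3.40]{AmFuPa00}, applied to the extension of $\Phi(u)$ by zero, reads
\begin{equation}
\label{eq:coarea}
    2\int_\Omega\varphi(u)|\nabla u|+\int_{\partial\Omega}\Phi(u)=2\int_0^\infty\varphi(t)\Per(E_t)\dd t,
\end{equation}
the left-hand side being the total variation of this extension. We combine \eqref{eq:coarea} with the inequalities
\begin{displaymath}
    |\nabla u|^2\geq2\varphi(u)|\nabla u|-\varphi(u)^2, \qquad
    \frac1m\Big(\int_{\partial\Omega}u\Big)^2\geq2\int_{\partial\Omega}u-m\geq\int_{\partial\Omega}\Phi(u)-\frac\sigma\alpha.
\end{displaymath}
Since $\delta\geq0$, and $\varphi=\theta$ on $[0,1/\alpha)$, we obtain
\begin{equation}
\label{eq:first-bound}
    Q_m[u]\geq\sigma\int_0^\infty2\varphi(t)r(t)^{d-1}\dd t-\int_\Omega\varphi(u)^2-\frac\sigma\alpha+2\int_0^{1/\alpha}\theta(t)\delta(t)\dd t.
\end{equation}

We split the first integral at $t_0$. By \eqref{eq:riccati}, Fubini's theorem and the relation $t_0\psi(r_0)=1$,
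\begin{align*}
    \int_{t_0}^\infty2t\,\psi(r(t))\,r(t)^{d-1}\dd t
    &=\int_0^{r_0}(\lambda+\psi^2)(w^2-t_0^2)\,s^{d-1}\dd s\\
    &=\int_0^{r_0}(\lambda+\psi^2)\,w^2s^{d-1}\dd s-t_0r_0^{d-1}.
\end{align*}
In the same way, since $\Theta(t_0)=2t_0$,
\begin{align*}
    \int_0^{t_0}2\theta(t)\,r(t)^{d-1}\dd t
    &=(d-1)\int_0^1\Theta(\min\{w,t_0\})\,s^{d-2}\dd s\\
    &=2t_0r_0^{d-1}+(d-1)\int_{r_0}^1\Theta(w)\,s^{d-2}\dd s.
\end{align*}
Next, \eqref{eq:inverse} and the monotonicity of $\psi$ give $\varphi(w(s))\leq\psi(s)w(s)$ for $s\leq r_0$. By equimeasurability,
\begin{displaymath}
    \int_\Omega\varphi(u)^2\leq\sigma\int_0^{r_0}\psi^2w^2s^{d-1}\dd s+\sigma\int_{r_0}^1\theta(w)^2s^{d-1}\dd s.
\end{displaymath}
Finally, by \eqref{eq:L-derivative},
\begin{displaymath}
    t_0r_0^{d-1}-\frac1\alpha=\frac{r_0^{d-1}}{\psi(r_0)}-\frac1{\psi(1)}=\int_{r_0}^1L(s)\,s^{d-1}\dd s.
\end{displaymath}
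Inserting these four relations into \eqref{eq:first-bound} and subtracting $\lambda\|u\|_2^2=\lambda\sigma\int_0^1w^2s^{d-1}\dd s$ gives \eqref{eq:comparison}.
\end{proof}

The constant profile is enough whenever the ground state does not take small values.

\begin{corollary}
\label{cor:criterion}
Suppose that $\Omega$ has a normalised ground state $u$ which is bounded above and below by positive constants, and that
\begin{equation}
\label{eq:criterion}
    w(s)\geq b(s)\qquad\text{for all } s\in[r_0,1].
\end{equation}
Then $\Lambda_m(\Omega)>\lambda$ unless $\Omega$ is a ball.
\end{corollary}

\begin{proof}
Take $\theta\equiv1$. By \eqref{eq:normalised}, \eqref{eq:factor} and \eqref{eq:criterion}, the first integral in \eqref{eq:comparison} is nonnegative. For all small $t>0$ we have $E_t=\Omega$ up to a null set, so $\delta(t)=|\partial\Omega|-|\partial B|$. This is positive unless $\Omega$ is a ball.
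\end{proof}

\section{Optimality of the disk: Proof of Theorem~\ref{thm:plane}}
\label{sec:plane}

Let $d=2$, $|\Omega|=\pi$ and $m\geq3\pi$. Then $\alpha\leq\frac23$, so \eqref{eq:planar-bounds} holds, and $\Lambda_m(B)=\lambda$ by Lemma~\ref{lem:ball}. Let $u$ be a normalised ground state of $\Omega$, and put
\begin{displaymath}
    \gap:=\big(\Lambda_m(\Omega)-\lambda\big)\|u\|_2^2.
\end{displaymath}
We cannot use Corollary~\ref{cor:criterion}, because $u$ may vanish on most of $\Omega$. The proof has three steps, in which $C$ denotes various absolute constants.
\begin{enumerate}
\item[\textit{Step 1.}] We find a profile for which $G(s,t) \geq 0$ down to $t=0$. This gives $\gap\geq0$.
\item[\textit{Step 2.}] We show that $\asym(\Omega)^2\leq C\gap$.
\item[\textit{Step 3.}] We bound $\|u\|_2$ and deduce \eqref{eq:plane}.
\end{enumerate}
\medskip

\emph{Step 1.} Let $\theta(t):=1$ for $t>1$, and
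\begin{displaymath}
    \theta(t):=\tfrac7{10}+\tfrac9{10}t-\tfrac9{20}t^2\qquad\text{for } 0\leq t\leq1.
\end{displaymath}
Then $\theta\geq\frac7{10}$ everywhere. We have $\Theta(t)=2t-\frac3{10}t(1-t)(2-t)$ on $[0,1]$ and $\Theta(t)=2t$ for $t\geq1$. Since $1/\alpha\geq\frac32$, the function $\theta$ is a profile.

If $1<t\leq1/\psi(s)$, then $G(s,t)\geq0$ by \eqref{eq:factor}, because $b(s)<1$. If $0\leq t\leq1$, then by \eqref{eq:planar-bounds},
\begin{displaymath}
    G(s,t)\geq\Theta(t)-\theta(t)^2-\frac{23}{20}t^2+\frac12=\frac1{100}+\frac{t\,p(t)}{400},
\end{displaymath}
where $p(t):=56-172t+204t^2-81t^3$. The quadratic $p'$ has discriminant $408^2-4\cdot172\cdot243=-720$. Hence $p$ is decreasing, and $p\geq p(1)=7$ on $[0,1]$. It follows that $G(s,t)\geq\frac1{100}$ for $0\leq t\leq1$.

Now $w\leq1/\psi$ by \eqref{eq:normalised}, and $w(s)\leq1$ is possible only for $s>r_0$, since $w(r_0)\geq1/\alpha>1$. Proposition~\ref{prop:comparison} therefore yields
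\begin{equation}
\label{eq:gap}
    \gap\geq\frac1{100}\,|\Omega\setminus E_1|+\frac75\int_0^1\delta(t)\dd t\geq0.
\end{equation}
In particular, $\Lambda_m(\Omega)\geq\Lambda_m(B)$.
\medskip

\emph{Step 2.} Since $\asym(\Omega)\leq2$, we may assume that $100\,\gap\leq\pi/2$. By \eqref{eq:gap} there is $t\in(0,1)$ with $\delta(t)\leq\gap$. For this $t$ we also have $|\Omega\setminus E_t|\leq100\,\gap$, and so $|E_t|\geq\pi/2$. The quantitative isoperimetric inequality \cite{FuMaPr08} states that
\begin{displaymath}
    \asym(E)^2\leq C\,\frac{\Per(E)-2\sqrt{\pi|E|}}{\sqrt{|E|}}
\end{displaymath}
for every $E\subset\R^2$ of finite positive measure. Thus there is a disk $D$ with $|D|=|E_t|$ and $|E_t\triangle D|\leq C\sqrt\gap$. If $D'$ is the concentric disk of area $\pi$, then
\begin{displaymath}
    \pi\asym(\Omega)\leq|\Omega\triangle D'|\leq|E_t\triangle D|+2|\Omega\setminus E_t|\leq C\sqrt\gap.
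\end{displaymath}
\medskip

\emph{Step 3.} If $\Lambda_m(\Omega)>2\lambda$, then $\Lambda_m(\Omega)-\lambda>\alpha=2\pi/m\geq6\pi^2/m^2$, which suffices for \eqref{eq:plane}. So suppose that $\Lambda_m(\Omega)\leq2\lambda$; then $\Lambda_m(\Omega)\leq8\pi/m$ by \eqref{eq:lambda-bounds}. From \eqref{eq:inverse}, \eqref{eq:normalised} and $\psi(s)\geq\lambda s/2$ we get $t\,r(t)\leq2/\lambda$ for all $t$. The isoperimetric inequality, the coarea formula and the Cauchy--Schwarz inequality then give
\begin{align*}
    \|u\|_2^2=\int_0^\infty2\pi t\,r(t)^2\dd t
    &\leq\frac2\lambda\int_0^\infty\Per(E_t)\dd t
    =\frac2\lambda\Big(\int_\Omega|\nabla u|+\int_{\partial\Omega}u\Big)\\
    &\leq\frac2\lambda\sqrt{(\pi+m)\Lambda_m(\Omega)}\;\|u\|_2.
\end{align*}
Since $\lambda\geq2\pi/m$, it follows that $\|u\|_2\leq Cm$. Together with Step 2, this shows that
\begin{displaymath}
    \asym(\Omega)^2\leq Cm^2\big(\Lambda_m(\Omega)-\Lambda_m(B)\big).
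\end{displaymath}
This is \eqref{eq:plane} for $|\Omega|=\pi$, and the general case follows from \eqref{eq:scaling}. As an admissible set with zero asymmetry is a disk, the proof of Theorem~\ref{thm:plane} is complete.

\section{Convex bodies: Proof of Theorem~\ref{thm:convex}}
\label{sec:convex}

\subsection{Uniform convergence of ground states}

To apply Corollary~\ref{cor:criterion} we need pointwise control of the ground states. This comes from the truncation method of De Giorgi and Stampacchia. The following lemma holds in any dimension, and will be used again in Section~\ref{sec:local}.

\begin{lemma}
\label{lem:uniform}
Let $\Omega_n$ be admissible sets which are images of $B$ under uniformly bi-Lipschitz maps. Let $u_n$ be a ground state of $\Omega_n$ for the parameter $m_n$, where $\inf_n m_n>0$ and $\|u_n\|_2=1$. If the functions $f_n$ are uniformly bounded in $W^{1,\infty}(\Omega_n)$ and $\|u_n-f_n\|_2\to0$, then $\|u_n-f_n\|_\infty\to0$.
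\end{lemma}

\begin{proof}
We drop the index $n$; all constants will be independent of it. Fix $q>2$ with $H^1(B)\subset L^q(B)$. The embedding $H^1(\Omega)\to L^q(\Omega)$ and the trace operator $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ have uniformly bounded norms. Testing with a constant shows that $\Lambda_m(\Omega)\leq C$, and hence
\begin{displaymath}
    c:=\frac1m\int_{\partial\Omega}u\leq\big(\Lambda_m(\Omega)/m\big)^{1/2}\leq C.
\end{displaymath}
Given $v\in H^1(\Omega)$, we test \eqref{eq:Lambda} with $u-\tau v$, use $|u-\tau v|\leq u+\tau|v|$, and let $\tau\searrow0$. This gives
\begin{equation}
\label{eq:euler}
    \int_\Omega\nabla u\cdot\nabla v\leq\Lambda_m(\Omega)\int_\Omega uv+c\int_{\partial\Omega}|v|.
\end{equation}

Set $g:=u-f$ and $A(t):=|\{|g|>t\}|$. For $0<t\leq1$, choose $v:=(|g|-t)_+\sgn g$. Then $|\nabla v|^2=\nabla g\cdot\nabla v$ and $u\leq|v|+C$. By \eqref{eq:euler} and H\"older's inequality,
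\begin{displaymath}
    \|v\|_{H^1}^2\leq C\|v\|_2^2+C\|v\|_{W^{1,1}}\leq CA(t)^{1-2/q}\|v\|_{H^1}^2+CA(t)^{1/2}\|v\|_{H^1}.
\end{displaymath}
Fix $\varepsilon\in(0,\frac12)$. By assumption $A(\varepsilon)\to0$ as $n\to\infty$. For large $n$ and $\varepsilon\leq t\leq 1$ we may therefore absorb the first term on the right, and we obtain $\|v\|_q\leq CA(t)^{1/2}$. Consequently,
\begin{displaymath}
    A(t')\leq C(t'-t)^{-q}A(t)^{q/2}\qquad\text{for }\varepsilon\leq t<t'\leq1.
\end{displaymath}
The numbers $A_k:=A(2\varepsilon-2^{-k}\varepsilon)$ thus satisfy $A_{k+1}\leq C\varepsilon^{-q}2^{qk}A_k^{q/2}$. If $A_0$ is small enough, as it is for large $n$, induction gives $A_k\leq2^{-2qk/(q-2)}A_0$. Hence $A(2\varepsilon)=0$, that is, $\|g\|_\infty\leq2\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

Let $d=3$ and suppose that the theorem is false. Then there are $m_n\to\infty$ and convex admissible sets $\Omega_n$ of volume $4\pi/3$, none of them a ball, such that $\Lambda_{m_n}(\Omega_n)\leq\Lambda_{m_n}(B)$. Let $u_n$ be ground states with $\|u_n\|_2=1$; we again omit the index where possible. We follow the scheme of \cite[Section~6]{KeRi23}: we bound the energy from above, exclude vanishing, and then prove a uniform lower bound.
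\medskip

\emph{Step 1.} By Lemma~\ref{lem:ball} and \eqref{eq:lambda-bounds}, for large $n$ we have $\Lambda_m(\Omega)\leq\lambda\leq3\alpha=12\pi/m$. Thus $\lambda\to0$ and
\begin{equation}
\label{eq:energy}
    \|\nabla u\|_2\leq\sqrt\lambda,\qquad\int_{\partial\Omega}u\leq\sqrt{12\pi}.
\end{equation}
\medskip

\emph{Step 2.} We show that the diameter $\ell$ of $\Omega$ remains bounded. Choose coordinates so that a diameter joins $0$ to $(\ell,0,0)$; then $\Omega\subset\{0<x_1<\ell\}$. For $0<a<\ell$, let $S_a:=\Omega\cap\{x_1=a\}$ and $F(a):=\|u\|_{L^2(S_a)}$.

We apply the planar Sobolev inequality $2\sqrt\pi\,\|v\|_{L^2(\R^2)}\leq\|\nabla v\|_{L^1(\R^2)}$ to the slices of a mollification of $u$, extended by zero. Integrating in $a$ and removing the mollification gives
\begin{displaymath}
    2\sqrt\pi\int_0^\ell F\leq\int_\Omega|\nabla u|+\int_{\partial\Omega}u.
\end{displaymath}
By \eqref{eq:energy}, $\int_0^\ell F\leq\sqrt{\lambda/3}+\sqrt3\leq2$ for large $n$. Since $\int_0^\ell F^2=1$, we conclude that $\sup F\geq\frac12$.

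On the other hand, given $a$, let $z$ be an endpoint of the diameter with $|z_1-a|\geq\ell/2$. By convexity, the map $(y,\tau)\mapsto y_\tau:=y+\tau(z-y)$ sends $S_a\times(0,\frac12)$ injectively into $\Omega$. Its Jacobian is $(1-\tau)^2|z_1-a|\geq\ell/8$. For smooth $v$ we have
\begin{displaymath}
    v(y)^2\leq2\int_0^{1/2}v(y_\tau)^2\dd\tau+2\ell\int_0^{1/2}|v(y_\tau)|\,|\nabla v(y_\tau)|\dd\tau.
\end{displaymath}
Integrating over $y\in S_a$ and approximating $u$ in $H^1(\Omega)$, we find that
\begin{displaymath}
    F(a)^2\leq\frac{16}\ell\|u\|_2^2+16\|u\|_2\|\nabla u\|_2\leq\frac{16}\ell+16\sqrt\lambda.
\end{displaymath}
Therefore $\ell^{-1}+\sqrt\lambda\geq\frac1{64}$, and so $\ell\leq128$ for large $n$.
\medskip

\emph{Step 3.} Convex sets of fixed volume and bounded diameter have inradius bounded from below. They are therefore images of $B$ under uniformly bi-Lipschitz (radial) maps, and they satisfy a uniform Poincar\'e inequality. Since $u_n\geq0$, it follows from \eqref{eq:energy} that $\|u_n-|B|^{-1/2}\|_2\to0$. By Lemma~\ref{lem:uniform} the convergence is uniform. In particular, for large $n$ the function $u$ is bounded and $\inf u\geq\frac12\sup u$.

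We now rescale $u$ so that \eqref{eq:normalised} holds. For $s\in[r_0,1]$, Lemma~\ref{lem:psi} gives
\begin{displaymath}
    w(s)\geq\frac{w(r_0)}2=\frac1{2\psi(r_0)}\geq\frac1{2\alpha s},
    \qquad\quad b(s)\leq\frac1{\alpha s}\Big(\frac{4\alpha}\lambda-1\Big).
\end{displaymath}
By \eqref{eq:lambda-bounds}, $4\alpha/\lambda-1\to\frac13$. Thus \eqref{eq:criterion} holds for large $n$, and Corollary~\ref{cor:criterion} gives $\Lambda_m(\Omega)>\lambda$. This contradicts Step 1 and proves Theorem~\ref{thm:convex}.

\section{Perturbations of the ball: Proof of Theorem~\ref{thm:local}}
\label{sec:local}

\subsection{Proof of Theorem~\ref{thm:local}(1)}

Fix $m>m_0$. Let $\Omega_n=T_n(B)$ be admissible sets of volume $|B|$ with $\Lip(T_n-{\rm id})\to0$. It is enough to show that Corollary~\ref{cor:criterion} applies to $\Omega_n$ for all large $n$.

Let $u_n$ be ground states of $\Omega_n$, and for the moment let $u_n$ and $U$ have $L^2$-norm one. Composition with $T_n$ changes each of the three integrals in \eqref{eq:Lambda} by a factor tending to $1$, uniformly in the function. Hence $\Lambda_m(\Omega_n)\to\Lambda_m(B)$, and $u_n\circ T_n$ is a minimising sequence on $B$. By compactness and Lemma~\ref{lem:ball}(1), it converges to $U$ in $L^2(B)$. Lemma~\ref{lem:uniform}, with $f_n=U\circ T_n^{-1}$, shows that the convergence is uniform. In particular, for large $n$ the function $u_n$ is bounded above and below by positive constants. Since the Jacobians of the $T_n$ tend uniformly to $1$, and $U$ is continuous and decreasing, the rearrangements $w_n$ also converge uniformly to $U$ on $(0,1]$.

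Thus $\psi w_n\to-U'$ uniformly, and $-U'$ is strictly increasing on $[0,1]$ by Lemma~\ref{lem:ball}(1). We now normalise $u_n$ as in \eqref{eq:normalised}, and rescale $U$ so that $U'(1)=-1$. Then the maximum points $r_{0,n}$ tend to $1$, and we still have $w_n\to U$ uniformly. Hence
\begin{displaymath}
    \inf_{s\in[r_{0,n},1]}\big(w_n(s)-b(s)\big)\longrightarrow U(1)-b(1)
    =\frac2\alpha-\frac{2(d-1)}\lambda=-\frac2\lambda\,U''(1)>0,
\end{displaymath}
where we have used $U(1)=1/\alpha$ and the equation satisfied by $U$. So \eqref{eq:criterion} holds for large $n$, as required.

\subsection{Proof of Theorem~\ref{thm:local}(2)}

Let $m=m_0$. By Lemma~\ref{lem:ball}(2), we may fix $\varepsilon>0$ such that $u:=U+\varepsilon\partial_1U$ is a positive ground state of $B$. Set
\begin{displaymath}
    T_\tau:={\rm diag}(e^\tau,e^{-\tau},1,\ldots,1),\qquad\mathcal{E}_\tau:=T_\tau(B),\qquad u_\tau:=u\circ T_\tau^{-1}.
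\end{displaymath}
Neither $|\mathcal{E}_\tau|$ nor $\|u_\tau\|_2$ depends on $\tau$. Since $U$ is radial and $\partial_1U$ is odd,
\begin{displaymath}
    \frac{{\rm d}}{{\rm d}\tau}\Big|_{\tau=0}\int_{\partial\mathcal{E}_\tau}u_\tau
    =\frac{{\rm d}}{{\rm d}\tau}\Big|_{\tau=0}\int_{\partial B}u\,|T_\tau^{-1}x|
    =\int_{\partial B}u\,(x_2^2-x_1^2)=0.
\end{displaymath}
The same symmetries give
\begin{displaymath}
    \frac{{\rm d}}{{\rm d}\tau}\Big|_{\tau=0}Q_{m_0}[u_\tau]
    =-2\int_B\big((\partial_1u)^2-(\partial_2u)^2\big)
    =-2\varepsilon^2\int_B\big((\partial_{11}U)^2-(\partial_{12}U)^2\big).
\end{displaymath}
A rotation through $\pi/4$ in the $(x_1,x_2)$-plane shows that $\int_B(\partial_{12}U)^2=\frac14\int_B(\partial_{11}U-\partial_{22}U)^2$. We also have $\int_B(\partial_{11}U)^2=\int_B(\partial_{22}U)^2$. The derivative is therefore equal to
\begin{displaymath}
    -\frac{\varepsilon^2}2\int_B(\partial_{11}U+\partial_{22}U)^2,
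\end{displaymath}
which is negative because $\partial_{11}U+\partial_{22}U=-2\lambda U(0)/d\neq0$ at the origin. It follows that $\Lambda_{m_0}(\mathcal{E}_\tau)<\Lambda_{m_0}(B)$ for all small $\tau>0$.

Finally, for any fixed admissible $\Omega$, the quantity $\Lambda_m(\Omega)$ is a finite infimum of affine functions of $1/m$. It is thus concave in $1/m$, and hence continuous in $m>0$. The strict inequality therefore persists in a neighbourhood of $m_0$, which completes the proof.

\end{document}
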